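# Canonical divisors and Gorenstein singularities with $\mathbb G_m$-action: a proof by leading terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Yu attach to a holomorphic differential a Gorenstein curve singularity with $\mathbb G_m$-action, and decompose the strata of differentials into negatively graded deformation spaces. We give an elementary proof of their theorem. By Serre duality, the property of having a canonical divisor of type $\mu$ depends only on the leading terms of functions at the marked points. This gives at once the Gorenstein property, the description of the smoothings, and the description of the boundary. We also make the identification of moduli spaces precise. It involves a finite group, which cannot in general be omitted.

## 1. Introduction

We work over $\mathbb C$. Fix $g,n\ge1$ and $\mu=(m_1,\dots,m_n)$ with $m_i\ge0$ and $\sum m_i=2g-2$. Put
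$$d_i=m_i+1,\qquad \ell=\operatorname{lcm}(d_1,\dots,d_n),\qquad a_i=\ell/d_i .$$

A *pointed curve* is a reduced connected projective curve $C$ with distinct smooth points $p_1,\dots,p_n$, at least one on each component. Thus $C^\circ=C\setminus\{p_1,\dots,p_n\}$ is affine. Isomorphisms preserve the labels of points and of branches.

The curve has *type $\mu$* if $\omega_C\cong\mathcal O(\sum m_ip_i)$. It is then Gorenstein, and $\omega_C^{\log}=\omega_C(\sum p_i)$ is ample. These are exactly the stable pointed Gorenstein curves of type $\mu$ of [CY]. The smooth ones form the stratum $\mathbb P\mathcal H(\mu)$.

**The construction of [CY].** Let $C$ have type $\mu$, and let $z_i$ be a local parameter at $p_i$. Blow up $C\times\mathbb A^1_t$ in the ideals $(z_i,t^{a_i})$ to obtain $\tilde{\mathcal C}$. Let $\tilde C_0$ and $\tilde P_i$ be the proper transforms of $C\times 0$ and $p_i\times\mathbb A^1$. Put
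$$\tilde{\mathcal L}=\omega_{\tilde{\mathcal C}/\mathbb A^1}\Big(\sum\tilde P_i+\ell\tilde C_0\Big),\qquad \mathcal C=\operatorname{Proj}\bigoplus_{r\ge0}H^0(\tilde{\mathcal C},r\tilde{\mathcal L}).$$
We say that $C$ *produces* the fibre $Y$ of $\mathcal C$ over $t=0$. Define
$$\mathcal F_r^\lambda=\{s\in H^0(C,r\omega_C^{\log}) : a_i\operatorname{ord}_{p_i}s\ge\lambda\text{ for all }i\}.$$

An effective $\mathbb G_m$-action on a pointed curve $Y$ is *good* if every nonconstant homogeneous function on $Y^\circ$ has negative weight. We write $q$ for the fixed point in $Y^\circ$. Let $\mathrm{Def}^-$ be the negatively graded miniversal base of $(Y,q)$, recalled in §4, and let $\mathrm{Def}^-_s$ be its locus of smooth fibres. The prefix $\mathbb P$ means that we remove the origin and take the stack quotient by $\mathbb G_m$.

**Theorem.** *Let $C$ have type $\mu$ and produce $Y$.*

**(a)** *The bundle $\tilde{\mathcal L}$ contracts exactly $\tilde C_0$, giving a test configuration $(\mathcal C,\mathcal L)$ for $(C,\omega_C^{\log})$. The curve $Y$ has type $\mu$ and a good $\mathbb G_m$-action. It has exactly one singular point $q$, which is Gorenstein.*

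**(b)** *There are equivariant isomorphisms of graded rings*
$$\bigoplus_rH^0(\mathcal C,r\mathcal L)\cong\bigoplus_{r,\lambda}\mathcal F_r^\lambda\,t^{-\lambda},\qquad \bigoplus_rH^0(Y,r\omega_Y^{\log})\cong\bigoplus_{r,\lambda}\mathcal F_r^\lambda/\mathcal F_r^{\lambda+1},$$
*where the summand indexed by $\lambda$ has weight $\lambda$. The weights on $H^0(Y,r\omega_Y)$ are obtained from those on $H^0(Y,r\omega_Y^{\log})$ as follows.*

- *If $r=1$, delete the zeros.*
- *If $r,g\ge2$, delete one copy of $ja_i$ for each $i$ and each $0\le j<r$.*
- *If $g=1$, only the weight $r$ remains.*

*Now let $Y$ be any curve of type $\mu$ with a good action. Let $G$ be its group of equivariant automorphisms, and put $\Gamma=G/\mathbb G_m$.*

**(c)** *Compactifying fibres gives a bijection from the points of $\mathrm{Def}^-$ to the isomorphism classes of pairs $(C,\iota)$, where $C$ has type $\mu$ and $\iota$ is an equivariant identification of the curve it produces with $Y$. The curves over the boundary $\mathbb P\mathrm{Def}^-\setminus\mathbb P\mathrm{Def}^-_s$ are exactly the singular curves $C\not\cong Y$ of type $\mu$ that produce $Y$.*

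**(d)** *The locus $\mathbb P\mathrm{Def}^-_s$ is open, and $\Gamma$ is finite of order dividing $d_1\cdots d_n/\ell$. The curves in $\mathbb P\mathcal H(\mu)$ whose singularity is isomorphic to $(Y,q)$ are the points of a locally closed substack of $\mathcal M_{g,n}$,*
$$\mathbb P\mathcal H(\mu)_{(Y,q)}\cong[\mathrm{Def}^-_s/G]=[\mathbb P\mathrm{Def}^-_s/\Gamma].$$
*These loci partition $\mathbb P\mathcal H(\mu)$.*

This is [CY, Theorem 1.1], in the detailed form of their Theorems 2.6 and 2.7. Their statement omits $\Gamma$. It is correct as worded if the identification $\iota$, up to $\mathbb G_m$, is counted as part of the data. It is also correct if $\Gamma=1$, for instance when the $d_i$ are pairwise coprime. In §6 we show that otherwise the natural map $\mathbb P\mathrm{Def}_s^-\to\mathbb P\mathcal H(\mu)$ need not be injective.

**Previous work.** For $n=1$, the smooth fibres were described by Pinkham [P] and the boundary by Stöhr [S]. Looijenga [L, Appendix] gave the general modular interpretation of $\mathrm{Def}^-$. The link between differentials and Gorenstein singularities was proposed by Battistella [B].

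The only proof of the whole theorem that I know is that of [CY]. Besides Pinkham–Looijenga theory, it uses:

- Gorenstein contractions of multi-scale differentials [CC];
- the valuative description of test configurations [BHJ];
- the character formulas of [AFS];
- stable reduction, for the smooth fibres;
- a separate limit argument in the Hodge bundle, for the boundary.

Tasin and Viviani [TV] revisit the construction in a more general form. For smooth $C$, the Gorenstein property can also be deduced from Watanabe's criterion for normal graded rings [W].

**What is new.** One criterion, Proposition 2, replaces the contraction theorem, stable reduction and the limit argument. It treats smooth, singular and reducible curves alike, and the weights are then read off from a grading.

Lemmas 3 and 4 are forms of known facts. The Rees construction is used in this way in [P], [L] and, with tangent vectors at the marked points, in [Po]. Universality of $\mathrm{Def}^-$ is in [L]. We prove both lemmas in full. Beyond textbook algebraic geometry, we assume only the existence of the equivariant miniversal deformation, which is needed to state the theorem.

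## 2. Leading terms

Let $K=\prod_{i=1}^n\mathbb C[u_i^{\pm1}]$, graded by $\deg u_i=a_i$. We regard $u_i^j$ as an element of $K$ whose other components are zero. For $f,h\in K$, let $\langle f,h\rangle$ be the sum of the $n$ constant terms of $fh$. This pairs $K_k$ perfectly with $K_{-k}$.

A *frame* on a pointed curve $C$ is a choice of local parameters $z_i$ modulo $z_i^2$. Put $D=\sum p_i/a_i$. Filter $A=H^0(C^\circ,\mathcal O)$ and $\Omega=H^0(C^\circ,\omega_C)$ by
$$A_k=H^0(C,\mathcal O(\lfloor kD\rfloor)),\qquad \Omega_k=H^0(C,\omega_C^{\log}(\lfloor kD\rfloor)).$$
Here $C$ need not be Gorenstein. Taking leading terms, by $z_i^{-j}\mapsto u_i^j$ and $z_i^{-j}\,dz_i/z_i\mapsto u_i^j$, embeds $\operatorname{gr}A$ and $\operatorname{gr}\Omega$ in $K$. Write
$$R(C)=\operatorname{gr}A\subset K .$$

**Lemma 1.** $\operatorname{gr}\Omega=R(C)^\perp$.

*Proof.* The sequence
$$0\to\mathcal O(\lfloor (k-1)D\rfloor)\to\mathcal O(\lfloor kD\rfloor)\to K_k\to0$$
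shows that $R(C)_k$ is the kernel of $\partial:K_k\to H^1(\mathcal O(\lfloor (k-1)D\rfloor))$. Since $-\lfloor (k-1)D\rfloor=\sum p_i+\lfloor -kD\rfloor$, Serre duality [AK, Ch. VIII] identifies the dual of this $H^1$ with $\Omega_{-k}$. The value of $\varphi\in\Omega_{-k}$ on $\partial f$ is
$$\sum_i\operatorname{res}_{p_i}(f\varphi)=\langle f,\bar\varphi\rangle,$$
where $\bar\varphi$ is the image of $\varphi$ in $K_{-k}$. So $R(C)_k$ and $(\operatorname{gr}\Omega)_{-k}$ are each other's annihilators. ∎

The sheaf $\omega_C$ is torsion-free and every component is marked. Hence the finite-dimensional spaces $\Omega_k$ have zero intersection, and $\Omega_k=0$ for $k\ll0$. By Lemma 1, $R(C)$ is a *branch algebra*, meaning a graded subalgebra $R\subset\prod\mathbb C[u_i]$ with $R_0=\mathbb C$ and $R_k=K_k$ for $k\gg0$.

Any branch algebra $R$ is finitely generated, with normalization $\prod\mathbb C[u_i]$. So $\operatorname{Spec}R$ consists of $n$ branches through a point $q$, and is smooth elsewhere. Adding the points $y_i=\{u_i=\infty\}$, with parameters $1/u_i$, gives a framed curve $Y_R$ with $R(Y_R)=R$.

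**Proposition 2.** *A framed curve $C$ with $R=R(C)$ has type $\mu$ if and only if*
$$R^\perp=R\eta\quad\text{for some }\eta=\sum c_iu_i^{-d_i}\text{ with all }c_i\ne0 .$$
*In particular, $C$ has type $\mu$ if and only if $Y_R$ does.*

*Proof.* Suppose $\omega$ is a differential with divisor $\sum m_ip_i$. Near $p_i$ it equals $(c_iz_i^{d_i}+\cdots)\,dz_i/z_i$. Because $a_id_i=\ell$ for every $i$, it lies in $\Omega_{-\ell}$ and has leading term $\eta=\sum c_iu_i^{-d_i}$. Also $\Omega_k=A_{k+\ell}\,\omega$. Lemma 1 gives $R^\perp=R\eta$.

Conversely, suppose $R^\perp=R\eta$. By Lemma 1, some $\omega\in\Omega_{-\ell}$ has leading term $\eta$, and
$$\Omega_k=A_{k+\ell}\,\omega+\Omega_{k-1}\quad\text{for all }k.$$
Since $\Omega_k=0$ for $k\ll0$, induction gives $\Omega=A\omega$. The form $\omega$ vanishes to order exactly $m_i$ at $p_i$. In particular it is nonzero on each component, so it freely generates $\omega_C$ on $C^\circ$. Thus $\omega_C\cong\mathcal O(\sum m_ip_i)$. ∎

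We say that such an $R$ has type $\mu$. Its annihilator $R\eta$ vanishes in degrees below $-\ell$ and is $\mathbb C\eta$ in degree $-\ell$. Therefore
$$R_k=K_k\ \ (k>\ell),\qquad R_\ell=\{f\in K_\ell:\langle f,\eta\rangle=0\},\qquad u_i^{d_i}\notin R. \tag{1}$$
In particular $R$ is not normal, so $q$ is singular.

## 3. Filtered algebras are curves

Fix $R$ of type $\mu$, and let $B$ be a finitely generated $\mathbb C$-algebra. An *$R$-filtered algebra over $B$* is a commutative filtered $B$-algebra $A=\bigcup_{k\ge0}A_k$, with $A_{-1}=0$, together with an isomorphism of graded $B$-algebras $\operatorname{gr}A\cong B\otimes R$.

Frames, $A$ and $R(C)\subset B\otimes K$ are defined as in §2 for flat projective families of pointed curves over $B$.

**Lemma 3.** *The functor $C\mapsto A$ is an equivalence between framed families with $R(C)=B\otimes R$ and $R$-filtered algebras over $B$. Its inverse is $A\mapsto\operatorname{Proj}\bigoplus_kA_kw^k$, which commutes with base change.*

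*Proof.* Let $S=\bigoplus A_kw^k$. As $S/wS=B\otimes R$, the algebra $S$ is finitely generated and its graded pieces are free over $B$. So $X=\operatorname{Proj}S$ is flat and projective, and its formation commutes with base change. The open set $w\ne0$ is $\operatorname{Spec}A$. Its complement $\operatorname{Proj}(B\otimes R)$ consists of $n$ disjoint sections $p_i$.

Fix $i$ and $j\gg0$, and write $a=a_i$. Choose homogeneous $h,h'\in S$ lifting $u_i^j,u_i^{j+1}$. Put
$$S'=S[1/hh'],\qquad u=h'/h,\qquad z=w^a/u .$$
Then $\operatorname{Spec}S'_0$ is a neighbourhood of $p_i$, and $S'/wS'=B[u^{\pm1}]$. Hence $S'_k=wS'_{k-1}$ unless $a\mid k$. As $u$ is a unit of degree $a$, it follows that
$$S'_k=w^kz^{-\lfloor k/a\rfloor}S'_0. \tag{2}$$
In particular $S'_0/(z)=S'_0/wS'_{-1}=B$. Moreover $z$ is a nonzerodivisor, on every fibre as well. So $X$ is smooth over $B$ along $p_i$, with local parameter $z$. We use these parameters as the frame.

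By (2), $A_k\subset H^0(X,\mathcal O(\lfloor kD\rfloor))$, and the resulting leading-term map $\operatorname{gr}A\to B\otimes K$ is the given inclusion of $B\otimes R$. Since this map is injective, the given filtration equals the pole filtration.

Each fibre of $X$ is reduced and one-dimensional, because $R$ is. It is connected, because its global functions are $A_0$, the constants. Each of its components is marked, because the complement of the $p_i$ is affine.

Finally, suppose $A$ comes from a framed family $C$. The $\ell$-th Veronese subring of $S$ is the section ring of the ample divisor $\ell D$, so $X=C$. The frames agree, since $z$ is a quotient of functions with expansions $z_i^{-j}+\cdots$ and $z_i^{-j-1}+\cdots$. ∎

The relation $w^{a_i}=zu$ also shows that the divisor at infinity, cut out by $w$, is $D$. On each fibre, $D\sim_{\mathbb Q}\frac1\ell\omega^{\log}$ by Proposition 2.

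## 4. Negative deformations are filtered algebras

We recall the definition of $\mathrm{Def}^-$. By [P, §2] (see also [Ri]), the graded isolated singularity $\operatorname{Spec}R$ has a formal deformation with $\mathbb G_m$-action that has the following two properties.

- *Versality.* Every equivariant deformation over an Artinian local base is equivariantly isomorphic to its pullback by an equivariant map.
- *Minimality.* A nonzero tangent vector to the base gives a nontrivial first-order deformation.

Set the base parameters of degree $\le0$ equal to zero. What remains is defined by homogeneous power series in variables of positive degree, that is, by polynomials. We obtain a finitely generated graded ring $O$ with $O_0=\mathbb C$, and a graded $O$-algebra $\mathcal R$, free over $O$, with $\mathcal R/O_{>0}\mathcal R=R$. By definition, $\mathrm{Def}^-=\operatorname{Spec}O$.

Write $\mathcal R=O\otimes R$ as a graded module, with product $*$. Filtering by the degree in $R$ makes it an $R$-filtered algebra over $O$.

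**Lemma 4.** *Let $B$ be a finite-dimensional local $\mathbb C$-algebra. Every $R$-filtered algebra over $B$ is isomorphic to the pullback of $\mathcal R$ by a unique homomorphism $O\to B$. The isomorphism is also unique.*

*Proof.* First, $R$ has no nonzero derivation of negative degree. Such a derivation would extend to the localization $K$ of $R$. On some factor it would equal $c\,u_i^{1-s}\,d/du_i$, with $c\neq0$ and $s\ge1$. Applying it $j$ times to $u_i^{1+js}\in R$, for $j\gg0$, would give $u_i\in R$. This contradicts (1).

Next we homogenize. Let $P=\mathbb C\oplus tB[t]$, with $\deg t=1$. After splitting its filtration, an $R$-filtered algebra is $B\otimes R$ with a product
$$xy+\sum_{e\ge1}c_e(x,y)\qquad(x,y\in R),$$
where $c_e$ lowers degree by $e$. Replacing $c_e$ by $t^ec_e$ gives a graded deformation of $R$ over $P$, and setting $t=1$ undoes this. The same rule matches isomorphisms, and it matches homomorphisms $O\to B$ with graded homomorphisms $O\to P$. So it suffices to prove the corresponding statement for graded deformations over $P$.

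*Uniqueness.* Let $\alpha,\beta:O\to P$ be graded, and let $\theta:\alpha^*\mathcal R\to\beta^*\mathcal R$ be an isomorphism of graded deformations. Suppose $\alpha\equiv\beta$ and $\theta\equiv\mathrm{id}$ modulo $P_{\ge e}$, as is true for $e=1$.

Modulo $P_{>e}$, write $\beta=\alpha+\xi$ and $\theta=\mathrm{id}+\psi$. Here $\xi$ is a $P_e$-valued tangent vector at the origin, and $\psi:R\to P_e\otimes R$ lowers the degree in $R$ by $e$. Multiplicativity of $\theta$ reads
$$\xi(x*y)=\psi(xy)-x\psi(y)-y\psi(x).$$
This says that the first-order deformation in the direction $\xi$ is trivial. By minimality, $\xi=0$. Then $\psi$ is a derivation of negative degree, so $\psi=0$. By induction, $\alpha=\beta$ and $\theta=\mathrm{id}$. The same argument works over each $P/P_{>N}$.

*Existence.* Versality gives a graded map and an isomorphism over each Artinian ring $P/P_{>N}$. The map kills the parameters of degree $\le0$, so it is defined on $O$. By uniqueness these data are compatible as $N$ grows. Elements of degree $k$ involve only $P_{\le k}$, so the data define a map and an isomorphism over $P$. ∎

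## 5. Proof of the theorem

### Parts (a) and (b)

Choose a frame on $C$ and a differential $\omega$ with divisor $\sum m_ip_i$. Put $R=R(C)$. By definition,
$$\mathcal F_r^\lambda=A_{\min(r\ell-\lambda,\;r\ell)}\,\omega^r. \tag{3}$$

Near its exceptional curve $E_i$, the blowup has the two charts $z_iu_i=t^{a_i}$ and $z_i=v_it^{a_i}$, where $v_i=1/u_i$. Its central fibre $\tilde C_0\cup\bigcup E_i$ is reduced. In the first chart, $dz_i/z_i$ generates the relative dualizing sheaf and $u_i^{d_i}$ is an equation of $\ell\tilde C_0$. In the second, $v_i$ is an equation of $\tilde P_i$. Near $E_i$, up to units,
$$\sigma:=t^{-\ell}\omega=u_i^{-d_i}\,dz_i/z_i=v_i^{d_i}\,dv_i/v_i .$$
So $\sigma$ is a section of $\tilde{\mathcal L}$ with divisor $\sum d_i\tilde P_i$.

The homogeneous sections of $r\tilde{\mathcal L}$ over $t\ne0$ are the $ft^k\sigma^r$ with $f\in A_{r\ell}$. Since the central fibre is reduced, such a section extends exactly when $ft^k$ is regular at its generic points. Along $E_i$ this means $a_i\operatorname{ord}_{p_i}f+k\ge0$. Together these conditions say $f\in A_k$. For $f\ne0$ they force $k\ge0$, which is the condition along $\tilde C_0$. Therefore
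$$H^0(\tilde{\mathcal C},r\tilde{\mathcal L})=\mathcal A_{r\ell}\,\sigma^r,\qquad\text{where }\ \mathcal A_j=\bigoplus_kA_{\min(k,j)}\,t^k. \tag{4}$$

We have $\mathcal A_j/\mathcal A_{j-1}=\mathbb C[t]\cdot R_jt^j$. So $\mathcal A=\bigcup\mathcal A_j$ is an $R$-filtered algebra over $\mathbb C[t]$, with fibre $A$ at $t=1$ and fibre $R$ at $t=0$. By (4), the family that Lemma 3 attaches to it is $\mathcal C$, and $\mathcal L=\mathcal O(\ell D)$. Thus $(\mathcal C,\mathcal L)$ is a test configuration with central fibre $Y=Y_R$.

By Proposition 2, $Y$ has type $\mu$, and in particular is Gorenstein. By (1), $q$ is singular. We give $t$ weight $-1$, as in [CY]. Then $R_k$ has weight $-k$, and the action is good because $\gcd(a_i)=1$.

To see the contraction, use (1) to choose $f\in A_{2\ell}$ with leading term $\sum u_i^{2d_i}$. The sections $\sigma^2$ and $ft^{2\ell}\sigma^2$ have no common zero. So $\tilde{\mathcal C}\to\mathcal C$ is a morphism, and it contracts exactly the complete curves disjoint from all the $\tilde P_i$. These are the components of $\tilde C_0$. This proves (a).

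Substituting $\lambda=r\ell-k$ in (3) and (4) gives the first isomorphism of (b). On $Y$, the differential with divisor $\sum m_iy_i$ is unique up to a scalar, hence homogeneous. So it equals its leading term $\eta$, and has weight $\ell$. Consequently
$$H^0(Y,r\omega_Y^{\log})=\bigoplus_{k\le r\ell}R_k\,\eta^r,$$
where $R_k\eta^r$ has weight $r\ell-k$. By (3), this is the second isomorphism.

The subspace $H^0(Y,r\omega_Y)$ is cut out by the vanishing of the coefficients of $u_i^{rd_i-j}\eta^r$ for $0\le j<r$. This monomial has weight $ja_i$. For $r=1$, the conditions remove exactly the part of weight zero.

For $r,g\ge2$, the conditions are independent. Indeed, (1) gives $u_i^{rd_i-j}\in R$ unless $m_i=0$ and $j=r-1$. In that case choose $h$ with $m_h>0$, and use an element $u_i-c\,u_h^{d_h}\in R_\ell$. Its second term affects none of the conditions, because $d_h\le rm_h$.

For $g=1$, we have $H^0(Y,r\omega_Y)=\mathbb C\eta^r$ and $\ell=1$. This proves (b).

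Summing the weights gives the characters:
$$\chi_r^{\log}=\sum_{k=0}^{r\ell-1}h^0(C,\lfloor kD\rfloor),\qquad \chi_r=\begin{cases}\chi_r^{\log}-\binom r2\sum a_i&\text{if }g\ge2,\\ r&\text{if }g=1.\end{cases}$$
(For $g=1$, the value $\chi_2=1$ in [CY] is that of the determinant of cohomology, which subtracts the weight $1$ of $H^1(Y,2\omega_Y)$.)

### Part (c)

Let $Y$ have type $\mu$ and a good action. The normalization of $Y^\circ$ has coordinate ring $\prod\mathbb C[u_i]$, with $u_i$ of some weight $-b_i<0$. The differential with divisor $\sum m_iy_i$ is homogeneous, so on the $i$-th branch it is a multiple of $u_i^{-d_i}\,du_i/u_i$. Hence $b_id_i$ is independent of $i$. As the action is effective, $b_i=a_i$. Thus $Y=Y_R$ for a branch algebra $R$ of type $\mu$.

By Lemmas 3 and 4 with $B=\mathbb C$, the points of $\mathrm{Def}^-$ are the isomorphism classes of framed curves with $R(C)=R$. By Proposition 2, all these curves have type $\mu$.

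By the proof of (a), the curve produced by $C$ has affine ring $\operatorname{gr}A$. So an identification $\iota$ is a graded isomorphism $\operatorname{gr}A\cong R$ preserving the branches. By Lemma 3, this is the same as a frame with $R(C)=R$.

The origin corresponds to $Y$ itself. All choices of $\iota$ for $C=Y$ give isomorphic pairs, since $G$ acts on $Y$. This proves (c).

### Part (d)

The torus $T=(\mathbb C^*)^n$ acts on frames and, compatibly, on $K$ by $u_i\mapsto\tau_iu_i$. The group $G$ is the stabilizer of $R$. Its subgroup $\mathbb G_m=\{(\lambda^{a_i})\}$ rescales $\iota$, which is the usual action on $\mathrm{Def}^-$.

The group $G$ preserves $R^\perp$, hence the line $\mathbb C\eta$. So it lies in the group $\{\tau_1^{d_1}=\dots=\tau_n^{d_n}\}$, in which $\mathbb G_m$ has index $d_1\cdots d_n/\ell$. This proves the claim about $\Gamma$.

The germs of $Y_R$ and $Y_{R'}$ are isomorphic if and only if $R'\in T\cdot R$. Indeed, an isomorphism of complete local rings extends to the normalizations as $u_i\mapsto\tau_iu_i+\cdots$. Taking terms of lowest degree gives $R'=\tau R$. The converse is clear. So the loci in (d) are the fibres of the map $C\mapsto T\cdot R(C)$, and they partition the stratum. (By (1), the conductor has exponents $d_i+1$. Forgetting the labels of branches therefore only permutes zeros of equal order.)

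Lemma 3, applied to $\mathcal R$, gives a flat projective family over $\mathrm{Def}^-$ that is smooth along the marked sections. Hence $\mathrm{Def}^-_s$ is open. Together with (c), this proves (d) on points. It remains to compare the algebraic structures.

Let $\tilde{\mathcal M}\to\mathcal M_{g,n}$ be the $T$-torsor of frames, with universal curve $\pi$. Since $\deg\ell D>2g-2$, leading terms fill $K_k$ for $k>\ell$ in any family. For the same reason,
$$V=\pi_*\mathcal O(\ell D)\ \subset\ \pi_*\big(\mathcal O(\ell D)/\mathcal O(-\textstyle\sum p_i)\big)$$
is a subbundle compatible with base change. The bundle on the right is filtered, with constant graded pieces $K_0,\dots,K_\ell$.

Require each $\operatorname{gr}_kV$ to be a subbundle of rank $\dim R_k$. This is a locally closed Schubert condition. Where it holds, $\operatorname{gr}V$ defines a $T$-equivariant morphism to a product of Grassmannians. Let $N\subset N'$ be the preimages of the point $R_{\le\ell}$ and of its orbit $T/G$. Then
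$$[N/G]=[N'/T]$$
is a locally closed substack of $\mathcal M_{g,n}$, whose points are those of $\mathbb P\mathcal H(\mu)_{(Y,q)}$.

The stack $N$ classifies smooth framed families with $R(C)=B\otimes R$. Our family therefore defines a morphism $\mathrm{Def}^-_s\to N$ of finite type. By Lemmas 3 and 4, it is an equivalence on points with values in any finite-dimensional local $\mathbb C$-algebra. So it is étale, and bijective on points and on automorphism groups. It is therefore an isomorphism. ∎

## 6. The finite group is necessary

Take $\mu=(2,2)$, so $\ell=3$ and $a_1=a_2=1$. Let $C$ be a general plane quartic. It has no nontrivial automorphisms, and it has a bitangent touching it at distinct points $p_1,p_2$.

Since $h^0(p_1+p_2)=1$ and $h^0(2p_1+2p_2)=3$, we have $R_1=0$ and $R_2=K_2$. The higher pieces are given by (1). Hence $G=\{\tau_1^3=\tau_2^3\}$ and $\Gamma\cong\mathbb Z/3$.

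Distinct frames on $C$ give non-isomorphic framed curves. By (c), three distinct points of $\mathbb P\mathrm{Def}^-_s$ therefore have the same pointed fibre $(C,p_1,p_2)$.
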